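# On the Trace Formula for Billiards with Curvature Jumps and the Level Modulation of the Truncated Hyperbola Billiard

Claude

*Autonomous unpublished manuscript*

We prove a trace formula, valid to all orders in $\hbar$, for Dirichlet billiards whose boundary curvature jumps at finitely many points. It allows any number of specular or diffractive reflections at these points, and the orbits need not be isolated. For the hyperbola billiard truncated at $x=\alpha$, the slowest oscillation of the spectral staircase is traced to one diffractive orbit of length $2/\alpha$. Its contribution at wave number $k$ is obtained in closed form with relative error $O(\alpha/k)$, uniformly in $\alpha\ge3$. The amplitude crosses over from $k^{-1/2}$ to $k^{-3/2}$ at $k\approx\alpha^5$.

Gutzwiller's trace formula [1] is a theorem for billiards with smooth boundary [2]. Many standard chaotic billiards, however, have *critical points*, where the tangent is continuous and the curvature is not. Single traversals of periodic orbits through such points were treated for the stadium in [3]. Aurich, Hesse and Steiner [4] then found a long-range modulation in the spectrum of the truncated hyperbola billiard, and reproduced it by a sum over families of closed, non-periodic orbits reflected at the critical point. Their formula rests on the Green function of geometrical optics, which omits the diffracted wave. It requires numerical integration and has no error estimate.

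Diffractive orbits have been added to the trace formula by means of the geometrical theory of diffraction [5], and an approximation that remains valid in the specular direction is known for one diffraction at a corner [6]. Proofs exist for conical singularities [7] and for singular potentials [8]. For a curvature jump, the leading diffraction coefficient is classical [9], and the transition to specular reflection has been studied by boundary layer methods [10]. To our knowledge, no trace formula has been proved in this case. In this Letter we determine which lengths can occur in the spectrum, prove the all-orders formula (13), and deduce the closed expression (20) for the modulation. We borrow the fringe current from Ufimtsev [11] and the use of cyclicity near singular points from [7, 8]. The form of (13) goes back to the transfer and monodromy operators of [12].

We consider a bounded plane domain $\Omega$ whose boundary consists of finitely many arcs, each $C^\infty$ up to its ends. They meet in pairs at *vertices* with interior angles in $(0,2\pi)$. Vertices of angle $\pi$ are the critical points, and the others are *corners*. The truncated hyperbola billiard is bounded by $y=0$, $y=x$, $y=1/x$ and a circular arc, centred on the $x$-axis, that touches the hyperbola at $A=(\alpha,1/\alpha)$.

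We use units $\hbar=2m=1$ and put $k=\sqrt E$, $H=\sqrt{-\Delta}$ and $U(t)=e^{-itH}$. The staircase $N(k)$ counts the eigenvalues of $H$ up to $k$. It and its Weyl approximation $\overline N(k)$ are continued as odd functions.

A *ray* is a unit speed curve that meets vertices at isolated times, may leave them in any direction, and is otherwise a generalized ray in the sense of Melrose and Sjöstrand. Thus it is straight in $\Omega$, reflects specularly at transversal impacts, and grazes or glides at tangential ones. Away from vertices, singularities of Dirichlet waves travel along rays, and limits of rays are rays [13]. A closed ray is a periodic one. It is *regular* if it is a polygon whose contacts with the boundary are all transversal and avoid the corners.

We first show that a wave cannot linger at any boundary point $z_0$. Let $G=g(hH)$ with $g\in C_0^\infty(\frac14,4)$ and $h\to0$. Let $\chi_1,\dots,\chi_l\in C_0^\infty(\mathbb R^2)$, with $\chi_1$ and $\chi_l$ supported within distance $r$ of $z_0$. We claim that there are $C_0,t_0>0$ such that, for $s_i>0$,

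$$
\big\|\chi_l\,GU(s_{l-1})\,\chi_{l-1}\cdots\chi_2\,GU(s_1)\,\chi_1\big\|=O(h^\infty)
\quad\text{if}\quad C_0r<\sum s_i<t_0. \tag{1}
$$

By finite propagation speed we may assume that the boundary differs from its two tangent half-lines only near $z_0=0$. One shear $(x,y)\mapsto(x,y-b(x))$, or two at a corner, maps the domain onto a sector and preserves area. Then $H^2=-\nabla\cdot a\nabla$, where all $(z\cdot\nabla)^na$ are bounded, and $a-1$ and $z\cdot\nabla a$ are small.

Let $Y=-ih(z\cdot\nabla+1)$. Conjugation by the dilation $e^{i\sigma Y/h}$ replaces $a(z)$ by $e^{2\sigma}a(e^{-\sigma}z)$. This is smooth in $\sigma$ with values in $L^\infty$. Hence all repeated commutators of $Y/h$ with $C_0^\infty$ functions of $hH$, and with the $\chi_i$, are bounded uniformly in $h$. Since $2a-z\cdot\nabla a\ge a$, the conjugate of $H^2$ is at least $e^\sigma H^2$ for $\sigma\ge0$. The square root is operator monotone, so on bounded spectral subspaces of $H$

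$$
i[hH,Y/h]\ge\tfrac12hH. \tag{2}
$$

We now use Theorem 1.1 of [14]. Let $P$ and $B$ be self-adjoint, with all repeated commutators of $B$ with $C_0^\infty$ functions of $P$ bounded. Suppose that $i[P,B]\ge\theta$ on the spectral subspace of an open interval containing $\operatorname{supp}g$. Then for $0<\vartheta<\theta$, uniformly in $c$,

$$
\big\|1_{B<c+\vartheta t}\,e^{-itP}g(P)\,1_{B>c}\big\|=O(t^{-\infty}).
$$

Applied to a direct sum, this is also uniform in $h$ and in any parameters for which the hypotheses hold uniformly. By (2), each $GU(s)$ therefore raises a lower bound on $Y$ by $s/9$, up to $O(h^\infty)$. By the commutator expansion, each $\chi_i$ lowers it by an arbitrarily small amount.

It remains to locate $v=G\chi_1u$, where $\|u\|=1$. With slightly wider cutoffs and $T=\tilde\chi_1\tilde G$ we have $v=Tv+O(h^\infty)$ and $\|YT\|\le Cr$. For a cutoff $\psi$ supported in $|Y|>2Cr$ and a wider one $\tilde\psi$, it follows that

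$$
\|\psi(Y)v\|\le\tfrac12\|\psi(Y)v\|+O(h)\|\tilde\psi(Y)v\|+O(h^\infty).
$$

Iteration gives $\psi(Y)v=O(h^\infty)$. The adjoint statement applies to $\chi_lG$, and (1) follows. In the modified domain no bound $t_0$ is needed, and the estimate is uniform under rescaling. Classically, the symbol of $Y$ increases along rays, so a ray cannot return quickly to a vertex either.

Next we localize the trace. Take a partition of unity $\chi_a$ with *cells* of diameter $\eta$, and $\beta\in C_0^\infty(-\eta,\eta)$ of integral one. The operators

$$
X_a=\int\beta(s)\,U(-s)\chi_aU(s)\,ds
$$

sum to the identity. Their repeated commutators with $H$ are bounded, so they preserve the domains of all powers of $H$, as well as localization in $hH$. Modulo a smooth function, $U(t)X_au$ is for $t>\eta$ twice the time derivative of the retarded wave with source $\beta(s)\chi_aU(s)u$. Hence $X_a$ creates no new singularities.

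Let $t$ vary in a short interval and put $V=U(t/m)$ for a large integer $m$. Then

$$
\operatorname{Tr}U(t)=\sum_{a_1,\dots,a_m}\operatorname{Tr}\,(VX_{a_m}\cdots VX_{a_1}). \tag{3}
$$

We discard a *word* $a_1\dots a_m$ if some block of cyclically consecutive letters

(a) requires a speed greater than one, or

(b) keeps away from the vertices, and no ray passes through its cells at the prescribed times, or

(c) begins and ends near a boundary point as in (1).

Times are understood up to $\eta$. In each case the block is a smoothing operator, so the trace of the word is smooth in $t$ by cyclicity. In (b), local uniformity in $t$ follows from the closed graph theorem, since a change of $t$ only shifts the functions $\beta$.

Let $m\to\infty$ and $m\eta\to0$. By (a), any sequence of surviving words has a subsequence that converges uniformly to a closed curve. By (c) this curve meets vertices at isolated times, and by (b) it is a ray in between. So for a fine enough partition, every surviving word closely follows a closed ray. In particular:

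*For $t>0$, $\operatorname{Tr}U(t)$ is smooth except at lengths of closed rays.*

A family of non-periodic orbits thus produces no frequency of its own in $N(k)$, at any order in $1/k$.

We now determine the reflection at a critical point $A$. Let $\gamma(s)$ be the boundary, parametrized by arc length. Let $\kappa$ be its curvature, positive on focusing arcs, and $[\kappa]=\kappa(s_A+0)-\kappa(s_A-0)$. In the frame of tangent and inward normal, we write the incoming and outgoing directions as

$$
\omega=(\sin\varphi,-\cos\varphi),\qquad\omega'=(\sin\varphi',\cos\varphi'),\qquad d=\sin\varphi'-\sin\varphi .
$$

On a smooth arc, the WKB series for the reflection of $e^{ik\omega\cdot z}$ gives the total wave an inward normal derivative $-j(s,\omega,k)e^{ik\omega\cdot\gamma(s)}$. This defines $j$ as a series in descending powers of $k$.

Consider a free wave $\iint a(k,\omega)e^{ik(\omega\cdot z-t)}d\omega\,dk$ whose singularities arrive transversally near $A$. We claim that along transversal outgoing rays the reflected wave is, modulo smooth functions, the free wave with amplitude $Sa$, where

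$$
S(\omega',\omega,k)=\frac i{4\pi}\int ds\,\big[j(s,\omega,k)+f_A(\omega',\omega,k)\,\delta(s-s_A)\big]e^{ik(\omega-\omega')\cdot\gamma(s)}. \tag{4}
$$

The integral is cut off outside the region of impact. The function $f_A$ has an asymptotic expansion in $k^{-1},k^{-2},\dots$, with coefficients smooth in both directions, also at $d=0$.

To prove this, let the domain be $y>b(x)$, with $A=0$, $b'(0)=0$ and $b'$ small, and write $\gamma(x)=(x,b(x))$. For directions in compact transversal sets, $\omega\cdot\gamma$ and $\omega'\cdot\gamma$ have slopes of modulus below some $p<1$. Take the step $\Theta(t-\omega\cdot z)$ as incident wave. The scattered wave $v$ has the opposite boundary values and vanishes for $t<-p|x|$. Let $J(t,x)\,dx$ be the normal derivative of the total wave times $ds$.

Let $v^\pm$ and $J^\pm$ be the same quantities for smooth continuations of the two halves $\pm x>0$ of the boundary. Finite propagation speed gives $J=J^\pm$ for $t<\pm x$. The fringe current $J_f=J-\Theta(x)J^+-\Theta(-x)J^-$ is therefore supported in $|x|\le t$, and

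$$
F(t)=\int J_f\big(t+\omega'\cdot\gamma(x),x\big)\,dx \tag{5}
$$

is an integral over $|x|\le t/(1-p)$.

Replace $b$ by $b_\lambda(x)=b(\lambda x)/\lambda$, where $0\le\lambda\le\lambda_0$ and $b_0=0$. Then $F$ becomes

$$
F_\lambda(t)=F(\lambda t). \tag{6}
$$

After the shear, the wave equation depends on $\lambda$ through $b'(\lambda x)$, which is smooth in $\lambda\ge0$ with values in $L^\infty_{\rm loc}$. By the energy estimate, $F_\lambda$ is thus smooth in $(\lambda,\omega,\omega')$ as a distribution in $t$. We show that it is also bounded in $C^\infty$ near $t=1$. We take $\lambda_0$ so small that no caustics occur in the bounded region involved, and split the integral (5) in two.

Near $x=0$, the currents $J^\pm$ are smooth for $t$ near 1. To treat $J$, divide the boundary data into a part supported in $|x|<r$ and a part vanishing near $x=0$. The first part is generated by a source in $|z|\le Cr$ that is smooth in $t$ for $|t|>Cr$. For small $r$, its wave is smooth in $t$ near $(t,z)=(1,0)$ by (1). The second part produces an ordinary reflected front, which is singular on the boundary only at $t=\omega\cdot\gamma(x)$.

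Away from $x=0$, say for $x>0$, we must pair $J-J^+$ with $\psi(t,x)e^{ik(t-\omega'\cdot\gamma(x))}$, where $\psi$ is a cutoff. Extend this function to a WKB solution $w$ along rays running backward in time. These rays never meet the boundary again, and they leave the supports of $v$ and $v^+$. Green's formula gives $\int w\,\partial_nv=\int v\,\partial_nw+O(k^{-\infty})$ on the boundary, and the same for $v^+$. Since $v=v^+$ on $\operatorname{supp}\psi$, the pairing is $O(k^{-\infty})$.

Both arguments are uniform in the parameters. By interpolation, $F_\lambda(t)$ is jointly smooth in all variables near $t=1$. By (6), $F(\lambda)=F_\lambda(1)$ is then smooth up to $\lambda=0$, where it vanishes. Moreover $F$ contains no $\delta$-terms at the origin, because $F_\lambda$ stays bounded as $\lambda\to0$. Hence $f_A=-\int e^{ikt}F'(t)\,dt$, cut off smoothly at small $t>0$, has the stated expansion.

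The total wave, continued by zero outside the domain, solves the free wave equation with source $-J$ on the boundary. A component $\hat Je^{-ikt}$ of $J$ thus radiates the amplitude $-\frac i{4\pi}\int\hat Je^{-ik\omega'\cdot\gamma}dx$. Modulo smooth functions, the given incident wave is a superposition of plane pulses that pass $A$ at nearly the same time. This proves (4).

By (6), the leading term of $f_A$ is given by first-order perturbation theory about a straight wall. A smooth parabola has no fringe current, so we may take $b=\frac12[\kappa]x^2\Theta(x)$. Its Fourier transform at $kd$ is $\hat b=i[\kappa]/(kd)^3$. (The transforms converge for positive imaginary $k$ and $d<0$, and that of $J_f$ continues analytically.)

The first-order scattered wave has boundary values $2ik\cos\varphi\,b(x)e^{ikx\sin\varphi}$. Its current therefore has the transform $-2k^2\cos\varphi\cos\varphi'\,\hat b$ at wave number $k\sin\varphi'$. As $b$ is quadratic on each side, the part due to $J^\pm$ is found by replacing $\cos\varphi'$ with its second-order Taylor polynomial in $d$. This yields

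$$
j=2ik\cos\varphi+\frac{\kappa}{\cos^2\varphi}+O(k^{-1}), \tag{7}
$$

$$
f_A=\frac{2i[\kappa]\cos\varphi}{k\,d^3}\Big(\cos\varphi'-\cos\varphi+d\tan\varphi+\frac{d^2}{2\cos^3\varphi}\Big)+O(k^{-2}). \tag{8}
$$

In (7) we used that, for dimensional reasons, the term of order $k^0$ is linear in $\kappa$.

For $d\ne0$ we may integrate by parts in (4). The terms in $j$ leave at $A$ the contribution

$$
2k^2\hat b\,\Big[\cos\varphi\,(\cos\varphi+\cos\varphi')-d\sin\varphi-\frac{d^2}{2\cos^2\varphi}\Big]+O(k^{-2}).
$$

Adding (8) gives the known coefficient [9],

$$
D=\frac{4i[\kappa]\cos\varphi\cos\varphi'}{k\,(\sin\varphi'-\sin\varphi)^3}+O(k^{-2}). \tag{9}
$$

We can now evaluate (3). Let $I\subset(0,\infty)$ be a compact interval, and assume that all closed rays with length in $I$ are regular. They form a compact set $\Gamma$. The number $n$ of impacts is locally constant on $\Gamma$, because impacts are transversal and rays cannot return quickly to a vertex.

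Through the centres of two successive cells $a,b$, draw the oriented chord of $\Omega$. Call the pair *late* if the centre of $a$ lies beyond the midpoint of this chord, and *early* otherwise. A *mark* is a triple $a,b,c$, running close to the middle of a side of a ray in $\Gamma$, with $(a,b)$ early and $(b,c)$ late. Choose $m$ large and then $\eta$ small. By (b), the cells of a surviving word then advance steadily along each side, so the word has exactly one mark per side.

To a mark belongs the operator $Q_{abc}=V^{-2}X_cVX_bVX_a$. It is pseudodifferential and localized in the interior, where $U$ may be replaced by the free group $U_0$. Near a given side, the sum over all marks is

$$
Q=V^{-1}\Lambda V-\Lambda,\qquad\Lambda=V^{-1}\sum_{(a,b)\ \rm late}X_bVX_a .
$$

Microlocally, $\Lambda$ is 0 before the middle of the side and 1 after it. The following sum therefore telescopes. On lines near the side, and to all orders,

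$$
\sum_{l\in\mathbb Z}U_0(-lt/m)\,Q\,U_0(lt/m)=1,\qquad\text{hence}\qquad\int U_0(-s)\,Q\,U_0(s)\,ds=\frac tm. \tag{10}
$$

By cyclicity, the words with $n$ marks contribute $m/n$ times as much as those among them that have a mark in the first position. Fix the positions and letters of the $n$ marks. We need only consider choices in which each chord ends near the start of the next, and the time between the two marks is close to the sum of the half chords. This leaves room for just one impact, so a surviving word with these marks has no others. All remaining letters may therefore be summed freely, which restores the full propagator $U$ between the marks.

Between two marks the wave travels freely, is reflected once according to (4), and is picked up along a transversal ray. Hence $U$ may there be replaced by $U_0S$, and $S$ commutes with $U_0$. We sum over the positions and letters of all marks but the first. By (10), this removes them near the rays of $\Gamma$.

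What remains is the trace of $U_0(t)S_n\cdots S_1Q$. In the variables $(k,\omega)$ all factors except $Q$ are diagonal in $k$. So $Q$ enters only through the diagonal of its kernel, which by (10) is $Q(k,k)=t/(2\pi m)$. Thus, modulo smooth functions,

$$
\operatorname{Tr}U(t)=\sum_n\frac t{2\pi n}\int^\infty e^{-ikt}Z_n(k)\,dk, \tag{11}
$$

where, with $\omega_{n+1}=\omega_1$,

$$
Z_n=\Big(\frac i{4\pi}\Big)^n\!\int d^ns\,d^n\omega\;\chi\prod_{l=1}^n\Big[j(s_l,\omega_l,k)+\sum_Af_A(\omega_{l+1},\omega_l,k)\,\delta(s_l-s_A)\Big]e^{ik(\omega_l-\omega_{l+1})\cdot\gamma(s_l)}. \tag{12}
$$

Here $\chi$ equals one near the impact points and directions of the rays in $\Gamma$ with $n$ impacts, and vanishes outside a small neighbourhood of them. The choice of cutoffs is immaterial. Away from these rays one can integrate by parts in some $\omega_l$, in some non-critical $s_l$, or in $k$.

Since $\operatorname{Tr}U(t)=it\int_0^\infty e^{-ikt}N(k)\,dk$, we have proved the general result.

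*Suppose that all closed rays with length in $I$ are regular. Then for every $\rho$ whose Fourier transform $\hat\rho$ is smooth and supported in $I\cup(-I)$,*

$$
\rho*\Big(N-\frac1\pi\operatorname{Im}\sum_n\frac{Z_n}n\Big)=O(k^{-\infty}). \tag{13}
$$

No isolation or nondegeneracy is assumed. The formula covers families of orbits together with their edges, repeated traversals, and any mixture of specular and non-specular impacts at critical points.

As a special case, take a ray with $q\ge1$ impacts at critical points, all non-specular. Suppose that the monodromy element $M_{12}$ is nonzero on each leg between them. Then (9) applies at the critical points. Stationary phase in the other variables gives the usual semiclassical Green function of each leg [6, 12]. The ray contributes to $N(k)$ the term

$$
\frac1{\pi r}\operatorname{Im}\prod_{l=1}^q\frac{D_l\,e^{ikL_l+i\pi/4-i\pi\mu_l/2}}{\sqrt{8\pi k\,|M_{12,l}|}}+O(k^{-3q/2-1}). \tag{14}
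$$

Here $r$ is the repetition number and $L_l$ is the length of a leg. The index $\mu_l$ counts its conjugate points plus twice its reflections. This proves, for curvature jumps, a formula of the type proposed in [5].

We turn to the truncated hyperbola billiard with $\alpha\ge3$. We magnify it by $\alpha$, shift $A$ to $(0,1)$, and put

$$
K=k/\alpha,\qquad\varepsilon=\alpha^{-2}=\tan\delta,\qquad R=\sqrt{1+\varepsilon^2}.
$$

The hyperbola is now $y=1/(1+\varepsilon x)$. The circle has centre $(-\varepsilon,0)$ and radius $R$, and it meets the axis at $B=(R-\varepsilon,0)$. Note that $2|AB|>5/2$. We consider $t$ in a compact subset of $(0,\frac52)$.

To obtain estimates uniform in $\alpha$, we apply rule (b) only to blocks that lie in the interior, or that enter or leave a smooth wall transversally. There it rests on explicit WKB solutions. These, (1) and (4) are all uniform in $\alpha$. We now let $\alpha$ and the position of a surviving word vary as the partition is refined. The limit is a closed curve $c$ in the billiard itself or in one of its local limits: a half-strip closed by a quarter circle, a strip, a half-plane or a wedge. We show that $c$ is a vertical two-bounce path at or to the left of $A$.

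Let $e$ be a unit vector, and let $e\cdot c$ be maximal at a time $t_1$. If $c(t_1)$ is an interior point, the maximum is also attained at both ends of its segment. Suppose that $c(t_1)$ is a smooth boundary point with inward normal $\nu\ne\pm e$. Then the impact is transversal. Otherwise $c$ would stay within $o(|t-t_1|)$ of the wall. On turning back, it would pass twice within $o(s)$ of one boundary point, at times of order $s$ apart, and (c) forbids this. The reflection law now gives $e\cdot\nu\le0$, with equality only at normal incidence.

If $c$ touches the diagonal, it is too short to touch both the axis and the hyperbola. If it misses the hyperbola, $e=(1,0)$ gives a contradiction. If it misses the axis, $e=(0,-1)$ does. So $c$ avoids the diagonal. For $e=(-1,0)$ all other walls have $e\cdot\nu\ge0$. Hence either $c$ bounces vertically between two horizontal walls, or it passes through $A$ and stays in $x\ge0$.

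In the latter case $c$ is too short to reach $B$, and it cannot run along the circle and turn back. After unfolding across the axis, each excursion therefore consists of equal chords of the circle, leading from $A$ to its mirror image. Two or more such chords have total length at least $2|AB|$. Only the single vertical chord remains, as claimed.

The derivation of (13) thus applies with $m$ and $\eta$ independent of $\alpha$. Only $Z=Z_2/2$ occurs, with a cutoff that covers the vertical paths of height $1\le y\le\frac54$. Cells farther than 3 from the boundary contribute exactly their Weyl area term to $\operatorname{Tr}\cos tH$. There are $O(\alpha^2)$ other cells. The words beginning in any one of them give an error $O(K^{-\infty})$ uniformly, since the Hilbert–Schmidt norm of $\chi_a(1+H^2)^{-1}$ is bounded by its free value. For $N-\overline N$, the remainder in (13) is therefore $O(\alpha^2K^{-\infty})$.

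In $Z$, the reflection from the axis is a mirror reflection with sign $-1$. Stationary phase in the remaining direction gives

$$
Z=\sqrt{\frac K{4\pi i}}\,\Big[\int g(y)\Big(1+\frac{a(y,K)}K\Big)e^{2iKy}\,dy+\frac{a_0(K)}{K^2}e^{2iK}\Big]. \tag{15}
$$

Here $y$ is the height of the upper impact and, apart from the cutoff,

$$
g=y^{-1/2}\Big|\frac{dx}{dy}\Big|=\begin{cases}\varepsilon^{-1}y^{-5/2},&y>1,\\ y^{1/2}(R^2-y^2)^{-1/2},&y<1.\end{cases}
$$

The last term in (15) is due to $f_A$. The functions $a$ and $a_0$ have expansions in powers of $1/K$, uniformly in $\varepsilon$, and $a$ is smooth in $y$ on each arc. On the circle it extends smoothly up to $y=R$, because it is even in $x+\varepsilon$.

Since $g$ is continuous, integration by parts gives

$$
Z=\frac{e^{2iK+i\pi/4}}{4\varepsilon\sqrt{\pi K}}\,\Psi,\qquad
\Psi=\varepsilon\int(g'-2iga)\,e^{2iK(y-1)}dy-\frac{2i\varepsilon a_0}K. \tag{16}
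$$

Put $\zeta=K\varepsilon^2=k/\alpha^5$ and

$$
\Phi(\zeta)=\int_1^\infty e^{-i\zeta(v^2-1)}\frac{dv}{v^2}=1-\sqrt{i\pi\zeta}\;e^{i\zeta}\operatorname{erfc}\sqrt{i\zeta}. \tag{17}
$$

We have $\Phi(0)=1$. The function $\Phi_1=\Phi-1/(2i\zeta)$ satisfies $|\Phi_1|+|\zeta\Phi_1'|\le C/(\zeta(1+\zeta))$.

Call a term *minor* if it has the form $C(\varepsilon)/K+O\big(K^{-1}(1+\zeta)^{-1}\big)$, with an error uniform in $\varepsilon$. The last term of $\Psi$ is minor. So is the integral over $y>1$, where $\varepsilon g$ is uniformly smooth. For $y<1$ we have

$$
g'-2iga=2^{-3/2}(R-y)^{-3/2}+(R-y)^{-1/2}a_1(y,K),
$$

with $a_1$ of the same type as $a$.

We integrate the second part by parts once, and recall that $R-1$ is comparable to $\varepsilon^2$. The boundary term is minor. The rest is $\varepsilon/K$ times an integral with singular factor $(R-y)^{-3/2}$. This integral is $O(1/\varepsilon)$ trivially, and $O(1/(\varepsilon\zeta))$ after another integration by parts. So the second part is minor.

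In the first part we substitute $R-y=(R-1)v^2$. The result is $\sigma\Phi(\zeta/\sigma^2)$, with $\sigma^2=(R+1)/2=1+O(\varepsilon^2)$. By the bound on $\Phi_1$, it differs from $\Phi(\zeta)$ by a minor term. Altogether,

$$
\Psi=\Phi(\zeta)+\frac{C(\varepsilon)}K+O\Big(\frac1{K(1+\zeta)}\Big). \tag{18}
$$

To find $C(\varepsilon)$, we let $K\to\infty$ at fixed $\varepsilon$ and compare with (14). The vertical orbit through $A$ has $L=|M_{12}|=2$, $\mu=2$ and $\varphi'=-\varphi=\delta$. The curvature jump is $[\kappa]=\cos\delta\,(1+2\sin^2\delta)$. Hence

$$
D\sim\frac{i(1+2\sin^2\delta)}{2K\varepsilon^3},\qquad
\Psi\sim\frac{1+2\sin^2\delta}{2i\zeta},\qquad
C(\varepsilon)=-\frac i{1+\varepsilon^2}. \tag{19}
$$

Finally, $\operatorname{Im}\Phi=-\frac12\int_0^\infty(1+u)^{-3/2}\sin\zeta u\,du<0$. Therefore $|\Phi+C(\varepsilon)/K|\ge|\Phi|\ge{\rm const}/(1+\zeta)$, and the error in (18) is a relative error $O(1/K)$. The explicit amplitude has logarithmic derivative $O(1/K)$, so to the same accuracy convolution with $\rho$ multiplies $Z$ by $\hat\rho(2)$. In the original units we arrive at the following result.

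*Let $\hat\rho$ be real, even and smooth, with compact support in $0<|t|<\frac52$ and $\hat\rho(2)=1$. Put $N_{\rm mod}(k)=\int\rho(u)\,(N-\overline N)(k-\alpha u)\,du$. Then as $k/\alpha\to\infty$, uniformly in $\alpha\ge3$,*

$$
N_{\rm mod}(k)=\frac{\alpha^{5/2}}{4\pi^{3/2}\sqrt k}\operatorname{Im}\Big\{e^{2ik/\alpha+i\pi/4}\Big[\Phi\Big(\frac k{\alpha^5}\Big)-\frac{i\alpha^5}{(1+\alpha^4)k}\Big]\Big(1+O\Big(\frac\alpha k\Big)\Big)\Big\}. \tag{20}
$$

The two limiting forms of (20) are

$$
N_{\rm mod}\approx\begin{cases}\dfrac{\alpha^{5/2}}{4\pi^{3/2}k^{1/2}}\,\sin\Big(\dfrac{2k}\alpha+\dfrac\pi4\Big),&\alpha\ll k\ll\alpha^5,\\[3mm]\dfrac{\alpha^4+3}{\alpha^4+1}\,\dfrac{\alpha^{15/2}}{8\pi^{3/2}k^{3/2}}\,\sin\Big(\dfrac{2k}\alpha-\dfrac\pi4\Big),&k\gg\alpha^5.\end{cases} \tag{21}
$$

The growth of the modulation with $\alpha$, which was anticipated in [4], is thereby proved, with its exact power. For the value $\alpha\approx7.12$ used there, the period in $k$ is $\pi\alpha\approx22.4$ and the crossover lies at $k\approx1.8\times10^4$. The computed levels, with $k\le100$, lie far below it. In that range the geometrical theory of diffraction (14) exceeds (20) by at least two orders of magnitude. The fringe term in (16) is small there, which is consistent with the success of a purely geometrical calculation in [4]. Beyond the crossover the modulation decays faster by one power of $k$, and its phase is shifted by $\pi/2$. Equation (20) describes the fundamental frequency only, and we have not compared it with numerical spectra. The higher harmonics lie among the lengths of gliding rays and of rays through the corner $B$, whose amplitudes are not given by (13).

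[1] M. C. Gutzwiller, J. Math. Phys. **12**, 343 (1971).

[2] K. G. Andersson and R. B. Melrose, Invent. Math. **41**, 197 (1977); V. Guillemin and R. B. Melrose, Adv. Math. **32**, 204 (1979).

[3] M. Sieber, U. Smilansky, S. C. Creagh, and R. G. Littlejohn, J. Phys. A **26**, 6217 (1993); D. Alonso and P. Gaspard, J. Phys. A **27**, 1599 (1994).

[4] R. Aurich, T. Hesse, and F. Steiner, Phys. Rev. Lett. **74**, 4408 (1995).

[5] G. Vattay, A. Wirzba, and P. E. Rosenqvist, Phys. Rev. Lett. **73**, 2304 (1994); N. Pavloff and C. Schmit, Phys. Rev. Lett. **75**, 61 (1995); H. Bruus and N. D. Whelan, Nonlinearity **9**, 1023 (1996).

[6] M. Sieber, N. Pavloff, and C. Schmit, Phys. Rev. E **55**, 2279 (1997). For multiple diffraction in polygons see E. Bogomolny, N. Pavloff, and C. Schmit, Phys. Rev. E **61**, 3689 (2000).

[7] J. Wunsch, Math. Res. Lett. **9**, 813 (2002); L. Hillairet, J. Funct. Anal. **226**, 48 (2005); G. A. Ford and J. Wunsch, Adv. Math. **304**, 1330 (2017).

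[8] J. Wunsch, M. Yang, and Y. J. Zou, arXiv:2509.05220.

[9] V. H. Weston, IRE Trans. Antennas Propag. **10**, 775 (1962); L. Kaminetzky and J. B. Keller, SIAM J. Appl. Math. **22**, 109 (1972); T. B. A. Senior, IEEE Trans. Antennas Propag. **20**, 326 (1972).

[10] E. A. Zlobina and A. P. Kiselev, J. Math. Sci. **243**, 707 (2019).

[11] P. Ya. Ufimtsev, *Fundamentals of the Physical Theory of Diffraction* (Wiley, 2007).

[12] E. B. Bogomolny, Nonlinearity **5**, 805 (1992); J. Sjöstrand and M. Zworski, J. Math. Pures Appl. **81**, 1 (2002).

[13] R. B. Melrose and J. Sjöstrand, Commun. Pure Appl. Math. **31**, 593 (1978); **35**, 129 (1982); L. Hörmander, *The Analysis of Linear Partial Differential Operators III* (Springer, 1985), Secs. 24.3 and 24.5.

[14] W. Hunziker, I. M. Sigal, and A. Soffer, Commun. Partial Differ. Equ. **24**, 2279 (1999).
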